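\documentclass[11pt]{amsart}
\usepackage{amssymb}

\title{Derived Equivalence and the Grothendieck Ring Modulo $\mathbb{L}-1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{them}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}

\begin{abstract}
We show that the categorical measure of Bondal, Larsen and Lunts is not injective on $K_0(\Var_\cc)/(\LL-1)$, and that derived equivalent varieties can have different classes in this ring.
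\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Let $K_0(\Var)$ be the Grothendieck ring of complex varieties and $\LL$ the class of the affine line. Bondal, Larsen and Lunts \cite{BLL} showed that sending a smooth projective variety $X$ to its derived category $D(X)$ defines a ring homomorphism
\[\mu:\ K_0(\Var)/(\LL-1)\longrightarrow\Gamma,\]
where $\Gamma$ is a Grothendieck ring of dg categories, with relations given by semiorthogonal decompositions. This raises two questions. Is $\mu$ injective? And if it is not, do derived equivalent varieties at least have the same class modulo $\LL-1$?

\smallskip

Several neighbouring questions have been answered. Kuznetsov and Shinder \cite{KS} conjectured that derived equivalent varieties have the same class once $\LL$ is inverted. This fails for abelian varieties \cite{E}, \cite{IMOU} and for hyperk\"ahler manifolds \cite{Me}. The fundamental group and the Brauer group are not derived invariants either \cite{Sch}, \cite{A}. These results rest on invariants attached to a fixed cohomological degree, and such invariants are lost on setting $\LL=1$. In fact, the threefolds of \cite{Sch} and \cite{A} can be told apart at every complex value of $\LL$ other than $1$ (see Corollary~\ref{anyf}). As far as we know, the value $\LL=1$ has remained open.

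\smallskip

We answer both questions in the negative. Say that a class has {\em dimension at most $d$} if it is an integral combination of classes of varieties of dimension at most $d$.

\begin{them}\label{main}
Let $I$ be the kernel of $\mu$.
\begin{enumerate}
\item $I$ contains a class of infinite order and of dimension at most three.
\item For every prime $p$ there are derived equivalent smooth projective varieties $X$ and $Y$ such that
\[\dim H^*(X,\ff_p)\neq\dim H^*(Y,\ff_p).\]
The class $[X]-[Y]\in I$ is neither torsion nor nilpotent.
\item $I$ has infinite rank, and for no $d$ is it generated, as an ideal, by classes of dimension at most $d$.
\end{enumerate}
\end{them}

The proof has three parts.

\medskip

A. We produce homomorphisms from $K_0(\Var)/(\LL-1)$ to $\zz$ by summing invariants of integral cohomology over all degrees. The derived category determines topological $K$-theory, so the task is to make the difference between $K$-theory and integral cohomology visible.

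\medskip

B. In dimension three this difference appears in the integral Hodge structure of a conic bundle over a K3 surface.

\medskip

C. To obtain derived equivalent varieties we let $G=(\zz/p)^2$ act on an abelian variety $A$ in such a way that the fixed locus is connected, while the fixed locus in the dual $\hat A$ has $p^2$ components. We twist both by a free action of $G$ on a complete intersection of large dimension. The resulting dual abelian schemes are derived equivalent, but the fixed loci govern the growth of their Betti numbers modulo $p$.

\medskip

Part~I contains Step~A, and Part~II contains Steps~B and~C.

\smallskip

The use of integral cohomology as a source of motivic measures goes back to Ekedahl \cite{Ek} and, for Hodge structures, to Efimov \cite{E}. The group in Definition~\ref{glue} is, in degree two, the gluing group used by Meinsma \cite{Me}. Dual abelian schemes serve as a source of derived equivalent varieties in Petrov's appendix to \cite{AB}, which concerns Hodge numbers in positive characteristic.

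\smallskip

We do not determine $I$. The varieties in (2) have large dimension and are not simply connected, and we do not know whether $I$ contains a non-zero class of dimension at most two.

\part{Measures}

\section{The Categorical Measure}

All varieties are over $\cc$. We write $\overline K=K_0(\Var)/(\LL-1)$.

\begin{defn}\label{meas}
An {\em ungraded measure} is an isomorphism invariant $\phi$ of smooth projective varieties, with values in an abelian group, such that
\begin{enumerate}
\item $\phi(X\amalg Y)=\phi(X)+\phi(Y)$,
\item $\phi(\pp(N))=r\,\phi(Z)$ for every vector bundle $N$ of rank $r$ on $Z$,
\item $\phi(\Bl_ZX)=\phi(X)+(r-1)\phi(Z)$ for every smooth closed $Z\subset X$ of pure codimension $r$.
\end{enumerate}
\end{defn}

\begin{lem}\label{ext}
Every ungraded measure extends uniquely to a group homomorphism on $\overline K$.
\end{lem}
\begin{proof}
By Bittner's theorem \cite{Bi}, the group $K_0(\Var)$ is generated by the classes of smooth projective varieties, subject to additivity on disjoint unions and to the relations
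\[[\Bl_ZX]-[\pp(N_{Z/X})]=[X]-[Z].\]
An ungraded measure respects these relations. It also vanishes on the classes $(\LL-1)[X]=[X\times\pp^1]-2[X]$, which span the ideal $(\LL-1)$.
\end{proof}

For $X$ smooth and projective, let $D(X)$ be the bounded derived category of coherent sheaves with its standard dg enhancement. A dg category is called {\em geometric} if it is quasi-equivalent to an admissible subcategory of some $D(X)$.

\begin{defn}
Let $\Gamma$ be the abelian group generated by the quasi-equivalence classes of geometric dg categories, with a relation $[\mathcal C]=[\mathcal A]+[\mathcal B]$ for every semiorthogonal decomposition $\mathcal C=\langle\mathcal A,\mathcal B\rangle$.
\end{defn}

The tensor product makes $\Gamma$ a ring. By Orlov's decompositions \cite{O}, the assignment $X\mapsto[D(X)]$ is an ungraded measure. Its extension is the ring homomorphism $\mu:\overline K\to\Gamma$ of \cite{BLL}.

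\begin{rmk}
The target of $\mu$ is often built from a larger class of dg categories. This can only enlarge the kernel, so the non-injectivity proved here holds for those versions too.
\end{rmk}

\section{Two Integral Measures}

\begin{defn}
For a prime $p$ and a smooth projective variety $X$ put
\[\beta_p(X)=\sum_i\dim H^i(X,\ff_p).\]
\end{defn}

The projective bundle and blow-up formulas show that $\beta_p$ is an ungraded measure. By the K\"unneth formula, $\beta_p:\overline K\to\zz$ is a ring homomorphism.

\begin{prop}\label{small}
If $x\in I$ has dimension at most $p-1$, then $\beta_p(x)=0$.
\end{prop}
\begin{proof}
Blanc \cite{Bl} attaches to a dg category $\mathcal A$ a spectrum $K^{\mathrm{top}}(\mathcal A)$. It is invariant under quasi-equivalence and turns semiorthogonal decompositions into direct sums. For $\mathcal A=D(X)$ it is the topological $K$-theory of $X(\cc)$. If $\mathcal A$ is geometric, then $K^{\mathrm{top}}(\mathcal A)$ is a summand of the $K$-theory of a finite complex, so
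\[\kappa_p(\mathcal A)=\log_p\#\bigl(\pi_0(K^{\mathrm{top}}(\mathcal A)/p)\oplus\pi_1(K^{\mathrm{top}}(\mathcal A)/p)\bigr)\]
is finite. Thus $\kappa_p$ is a homomorphism $\Gamma\to\zz$.

In the Atiyah--Hirzebruch spectral sequence from $H^*(X,\ff_p)$ to $K^*(X,\zz/p)$, the first differential which can be non-zero is $d_{2p-1}$. If $\dim X\leq p-1$, the spectral sequence therefore degenerates, and $\beta_p(X)=\kappa_p(D(X))$. By resolution of singularities, $x$ is a combination of smooth projective varieties of dimension at most $p-1$. Hence $\beta_p(x)=\kappa_p(\mu(x))=0$.
\end{proof}

The second measure ignores torsion and uses Hodge theory instead.

\begin{defn}\label{glue}
Let $H$ be a polarizable torsion-free integral Hodge structure of weight $2i$. Composition of morphisms of Hodge structures gives a pairing
\[\Hom(\zz(-i),H)\times\Hom(H,\zz(-i))\longrightarrow\zz.\]
It is non-degenerate over $\qq$, because $H\otimes\qq$ is semisimple. The {\em gluing group} $\Delta(H)$ is the finite cokernel of
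\[\Hom(\zz(-i),H)\longrightarrow\Hom(H,\zz(-i))^\vee.\]
For $X$ smooth and projective, put $\Delta^{2i}(X)=\Delta(H^{2i}(X,\zz)/\text{torsion})$. Let $\delta(X)$ be the number of summands $\zz/8$ in a decomposition of $\bigoplus_i\Delta^{2i}(X)$ into cyclic groups of prime power order.
\end{defn}

\begin{prop}\label{delta}
The invariant $\delta$ is an ungraded measure. If $X$ is connected of dimension $n$, then $\Delta^{2i}(X)$ is the cokernel of the intersection matrix between the lattices of integral Hodge classes, modulo torsion, in degrees $2i$ and $2n-2i$.
\end{prop}
\begin{proof}
The group $\Delta(H)$ is unchanged by Tate twists, and $\Delta$ takes direct sums to direct sums. The projective bundle and blow-up formulas are isomorphisms of integral Hodge structures. This proves the first claim.

Poincar\'e duality is a perfect pairing on integral cohomology modulo torsion. It identifies the morphisms $H^{2i}(X,\zz)\to\zz(-i)$ with the integral Hodge classes of degree $2n-2i$ modulo torsion. This proves the second claim.
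\end{proof}

\part{Classes in the Kernel}

\section{A Conic Bundle}

Let $S'\subset\pp^5$ be a very general intersection of three quadrics. Let $S$ be the double cover of the net of quadrics through $S'$, branched along the sextic curve of singular members. Then $S'$ and $S$ are K3 surfaces of Picard number one, of degrees $8$ and $2$ respectively.

We use the following results of Mukai \cite{Mu1} and C\u{a}ld\u{a}raru \cite{C}. The surface $S$ is a moduli space of stable vector bundles of rank two on $S'$. There is a universal bundle on $S'\times S$, twisted by a class $\alpha\in\Br(S)$ with $2\alpha=0$, and it is the kernel of an equivalence
\[D(S,\alpha)\simeq D(S').\]
Restrict the twisted universal bundle to $\{s'\}\times S$, for a point $s'\in S'$, and projectivize. This gives a smooth conic bundle $\pi:P\to S$ with Brauer class $\alpha$.

\begin{them}\label{conic}
The class $x=[P]-[S]-[S']$ satisfies $\mu(x)=0$ and $\delta(x)=-1$.
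\end{them}
\begin{proof}
By Bernardara's theorem \cite{Be}, the category $D(P)$ has a semiorthogonal decomposition with components $D(S)$ and $D(S,\alpha)$. Hence $\mu(x)=0$.

The gluing groups in degree zero and in top degree always vanish. By Proposition~\ref{delta} we have $\Delta^2(S)=\zz/2$ and $\Delta^2(S')=\zz/8$. So $\delta(S)=0$ and $\delta(S')=1$.

The threefold $P$ has Picard number two. Its lattices of Hodge classes in degrees $2$ and $4$ therefore both have rank two. Let $h$ be the ample generator on $S$, so that $h^2=2$, and let $f$ be a fibre of $\pi$. By Tsen's theorem, $\pi$ has a section $c$ over a smooth curve in $|h|$. The intersection matrix of the divisors $\pi^*h,\,-K_P$ with the curves $f,\,c$ has the form
\[\begin{pmatrix}0&2\\2&*\end{pmatrix},\]
with determinant $-4$. These classes span sublattices of finite index in the two lattices of Hodge classes, so the determinant of the full intersection matrix divides $4$. Thus $\Delta^2(P)$ and $\Delta^4(P)$ each have order at most $4$, and $\delta(P)=0$.
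\end{proof}

\section{Fixed Loci in Dual Abelian Varieties}

In this section and the next, $p$ is a fixed prime and $G=(\zz/p)^2$. Cohomology of spaces has coefficients in $\ff_p$. We write $b_i(X)=\dim H^i(X)$ and $\beta=\beta_p$.

Two generators of $G$ give two generators of the augmentation ideal of $\zz[G]$. Define the $G$-lattice $\Lambda$ by the resulting exact sequence
\begin{equation}\label{syz}
0\longrightarrow\Lambda\longrightarrow\zz[G]^2\longrightarrow\zz[G]\longrightarrow\zz\longrightarrow0.
\end{equation}
Then $\Lambda\otimes\qq\cong\qq[G]\oplus\qq$. So $\Lambda$ has rank $g=p^2+1$, and the invariants of $\Lambda$ and of its dual $\Lambda^\vee$ both have rank two.

Fix an elliptic curve $E$ and put
\[A=E\otimes\Lambda,\qquad \hat A=E\otimes\Lambda^\vee.\]
These are abelian varieties of dimension $g$ on which $G$ acts by group automorphisms. The principal polarization of $E$ identifies $\hat A$ with the dual of $A$, equipped with the contragredient action.

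\begin{prop}\label{fixed}
We have $\beta(A^G)=16$ and $\beta(\hat A^G)=16p^2$.
\end{prop}
\begin{proof}
Let $N$ be a $G$-lattice. As a $G$-space, $E\otimes N$ is the square of the real torus $T=N_\rr/N$. Since $H^1(G,N_\rr)=0$, there is an exact sequence
\[0\longrightarrow N^G_\rr/N^G\longrightarrow T^G\longrightarrow H^1(G,N)\longrightarrow0.\]
So $T^G$ is a disjoint union of $\#H^1(G,N)$ tori of dimension $\rk N^G$, and
\[\beta((E\otimes N)^G)=4^{\rk N^G}\,\bigl(\#H^1(G,N)\bigr)^2.\]
Dimension shifting in Tate cohomology, along (\ref{syz}) and along its dual, gives
\[H^1(G,\Lambda)=\hat H^{-1}(G,\zz)=0,\qquad H^1(G,\Lambda^\vee)=H^3(G,\zz)=\zz/p.\]
The last equality follows from the K\"unneth formula.
\end{proof}

\begin{lem}\label{growth}
Let $G$ act on a smooth projective variety $W$. Then
\[\dim H^i_G(W)=\beta(W^G)\,i+O(1)\qquad(i\to\infty).\]
\end{lem}
\begin{proof}
The first Chern classes of the characters of $G$ generate a polynomial ring $R=\ff_p[y_1,y_2]$ in $H^*(BG)$. Both $H^*_G(W)$ and $H^*_G(W^G)$ are finitely generated graded $R$-modules. By the localization theorem \cite{Q}, the restriction map between them becomes an isomorphism after inverting the product of the non-zero linear forms in $y_1,y_2$. Its kernel and cokernel are thus finitely generated torsion $R$-modules, and so have bounded Hilbert functions. It remains to note that $H^*_G(W^G)=H^*(BG)\otimes H^*(W^G)$ and $\dim H^i(BG)=i+1$.
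\end{proof}

\section{Dual Abelian Schemes}

By the construction of Godeaux and Serre \cite{Se}, for every $n\geq1$ there exist a complex representation $V$ of $G$ and a smooth $G$-stable complete intersection $B\subset\pp(V)$ of dimension $n$ on which $G$ acts freely. Choose one for each $n$, and put $M_n=B/G$.

\begin{defn}
For a smooth projective $G$-variety $W$, let
\[W_n=(B\times W)/G.\]
This is a smooth projective variety, fibred over $M_n$ with fibre $W$.
\end{defn}

\begin{prop}\label{mukai}
The varieties $A_n$ and $\hat A_n$ are derived equivalent, and $\mu([A_n])=\mu([\hat A_n])$.
\end{prop}
\begin{proof}
Since $G$ acts by group automorphisms, $A_n$ and $\hat A_n$ are abelian schemes over $M_n$. Duality commutes with \'etale descent, so they are dual to each other. By Mukai's theorem for abelian schemes \cite{Mu2}, the Poincar\'e bundle on $A_n\times_{M_n}\hat A_n$ is the kernel of an equivalence. An equivalence given by a kernel lifts to the dg enhancements.
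\end{proof}

We now estimate $\beta(W_n)$. There is no bound on $b_n(M_n)$ in terms of $n$. What matters is that its contribution does not depend on the action of $G$ on $W$.

\begin{lem}\label{low}
For $i<n$ we have
\[b_i(W_n)=\sum_{j\geq0}\dim H_G^{i-2j}(W).\]
Moreover, $b_s(M_n)\leq n^2$ for all $s\neq n$.
\end{lem}
\begin{proof}
By the weak Lefschetz theorem, $H^i(\pp(V),B)=0$ for $i\leq n$. By the K\"unneth formula and the spectral sequence of the Borel construction, the equivariant cohomology of the pair $(\pp(V)\times W,\,B\times W)$ vanishes in the same range. As $G$ acts freely on $B$, it follows that
\[H^i(W_n)=H^i_G(B\times W)=H^i_G(\pp(V)\times W)\qquad(i<n).\]
The first claim now follows from the projective bundle formula, since $\dim V>n$.

Taking $W$ to be a point gives $b_s(M_n)\leq(s+1)^2\leq n^2$ for $s<n$. The case $s>n$ follows by Poincar\'e duality.
\end{proof}

\begin{lem}\label{middle}
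If $W$ is connected of dimension $m$, then
\[\Bigl|\,\sum_{i=n}^{n+2m}b_i(W_n)-\beta(W)\,b_n(M_n)\Bigr|\leq(4m+2)\,\beta(W)\,n^2.\]
\end{lem}
\begin{proof}
Choose finite $G$-equivariant cell structures on $B$ and $W$, and let $C_B$ and $C_W$ be the cellular cochain complexes over $\ff_p$. The cohomology of $W_n$ is that of $(C_B\otimes C_W)^G$.

The complex $C_B$ is a bounded complex of finitely generated free modules over the local ring $\ff_p[G]$. It is therefore homotopy equivalent to such a complex $F$ whose differentials have entries in the augmentation ideal. This ideal annihilates the norm element, so the differential of $F^G$ is zero. Hence $F^s$ has rank $b_s(M_n)$.

Filter $(F\otimes C_W)^G$ by the degree in $F$. Since $(\ff_p[G]\otimes C_W)^G\cong C_W$ as complexes, we obtain a spectral sequence
\[E_1^{s,t}=H^t(W)^{\oplus b_s(M_n)}\ \Longrightarrow\ H^{s+t}(W_n).\]
It is concentrated in the rows $0\leq t\leq2m$, so $d_r=0$ for $r>2m+1$.

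Call the columns with $0<|s-n|\leq2m+1$ {\em adjacent}. By Lemma~\ref{low}, their total dimension on the first page is at most
\[e=(4m+2)\,\beta(W)\,n^2.\]
The column $s=n$ lies entirely in total degrees $n,\dots,n+2m$, and on the first page it has dimension $\beta(W)\,b_n(M_n)$. Every differential entering or leaving it has its other end in an adjacent column. So its dimension drops by at most $e$ on passing to $E_\infty$. All other terms of total degree between $n$ and $n+2m$ lie in adjacent columns, and together contribute at most $e$. This gives both bounds.
\end{proof}

\begin{prop}\label{asymp}
For a fixed connected smooth projective $G$-variety $W$,
\[\beta(W_n)=\beta(W)\,b_n(M_n)+\tfrac16\,\beta(W^G)\,n^3+O(n^2).\]
The implied constant does not depend on the choice of $B$.
\end{prop}
\begin{proof}
By Lemmas~\ref{growth} and~\ref{low}, for $i<n$ we have
\[b_i(W_n)=\tfrac14\,\beta(W^G)\,i^2+O(i+1),\]
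with a constant depending only on the $G$-variety $W$. Summing over $i<n$ gives $\frac1{12}\beta(W^G)\,n^3+O(n^2)$.

Let $m=\dim W$. The manifold $W_n$ has real dimension $2n+2m$. By Poincar\'e duality, the degrees $i>n+2m$ contribute the same amount as the degrees $i<n$. The remaining degrees are those of Lemma~\ref{middle}.
\end{proof}

\begin{them}\label{partners}
As $n\to\infty$,
\[\beta_p(\hat A_n)-\beta_p(A_n)=\tfrac83\,(p^2-1)\,n^3+O(n^2).\]
In particular, $\beta_p(\hat A_n)\neq\beta_p(A_n)$ for all large $n$.
\end{them}
\begin{proof}
Apply Proposition~\ref{asymp} to $A$ and to $\hat A$. The first terms agree, since $\beta(A)=\beta(\hat A)=4^g$. The second terms are given by Proposition~\ref{fixed}.
\end{proof}

\section{The Size of the Kernel}

\begin{proof}[Proof of Theorem~\ref{main}]
(1) The class of Theorem~\ref{conic} lies in $I$, and the homomorphism $\delta:\overline K\to\zz$ does not vanish on it.

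(2) Take $X=A_n$ and $Y=\hat A_n$ with $n$ large, and put $x_p=[X]-[Y]$. By Proposition~\ref{mukai} we have $x_p\in I$, and by Theorem~\ref{partners} we have $\beta_p(x_p)\neq0$. Since $\beta_p$ is a ring homomorphism to $\zz$, the class $x_p$ is neither torsion nor nilpotent.

(3) Let $I_d$ be the ideal generated by the elements of $I$ of dimension at most $d$, and choose a prime $p>d$. By Proposition~\ref{small}, the ring homomorphism $\beta_p$ vanishes on $I_d$. So no non-zero multiple of $x_p$ lies in $I_d$. Every finite subset of $I$ is contained in some $I_d$, so $I$ also has infinite rank.
\end{proof}

Combined with earlier examples, the theorem shows that derived equivalence forces no congruence modulo any non-constant polynomial in $\LL$.

\begin{cor}\label{anyf}
For every non-constant $f\in\zz[T]$ there are derived equivalent smooth projective varieties $X$ and $Y$ such that $[X]-[Y]$ is not divisible by $f(\LL)$ in $K_0(\Var)$.
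\end{cor}
\begin{proof}
Let $\lambda\in\cc$ be a root of $f$. If $\lambda=1$, apply Theorem~\ref{main}(2).

Otherwise, let $X$ be the simply connected Calabi--Yau threefold of Gross and Popescu which is fibred in $(1,8)$-polarized abelian surfaces, and let $Y$ be its free quotient by $(\zz/8)^2$. They are derived equivalent and have the same rational Betti numbers \cite{Sch}. The torsion subgroup of $H^3(X,\zz)$ is $(\zz/8)^2$ by \cite{GP}. For Calabi--Yau threefolds, the product of the orders of $H_1$ and of the torsion of $H^3$ is a derived invariant \cite{A}. Hence $H^3(Y,\zz)$ is torsion-free.

Suppose that $\lambda=0$. The two threefolds have different fundamental groups, so they are not stably birational. By the theorem of Larsen and Lunts \cite{LL}, their classes differ modulo $\LL$.

Suppose finally that $\lambda\neq0,1$. By Bittner's theorem, the Poincar\'e polynomial with coefficients in $\ff_2$ defines a ring homomorphism $K_0(\Var)\to\zz[t]$ sending $\LL$ to $t^2$. By universal coefficients and Poincar\'e duality, it sends $[Y]-[X]$ to
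\[2(t+t^2+t^4+t^5)-2(t^2+2t^3+t^4)=2t\,(t^2-1)^2.\]
This does not vanish at a square root of $\lambda$, so it is not divisible by $f(t^2)$.
\end{proof}

\begin{thebibliography}{IMOU}

\bibitem[A]{A} N.~Addington, {\em The Brauer group is not a derived invariant}, in: Brauer groups and obstruction problems, Progr. Math. 320, Birkh\"auser, 2017.

\bibitem[AB]{AB} N.~Addington and D.~Bragg, {\em Hodge numbers are not derived invariants in positive characteristic}, with an appendix by A.~Petrov, Math. Ann. 387 (2023).

\bibitem[Be]{Be} M.~Bernardara, {\em A semiorthogonal decomposition for Brauer--Severi schemes}, Math. Nachr. 282 (2009).

\bibitem[Bi]{Bi} F.~Bittner, {\em The universal Euler characteristic for varieties of characteristic zero}, Compos. Math. 140 (2004).

\bibitem[Bl]{Bl} A.~Blanc, {\em Topological K-theory of complex noncommutative spaces}, Compos. Math. 152 (2016).

\bibitem[BLL]{BLL} A.~Bondal, M.~Larsen and V.~Lunts, {\em Grothendieck ring of pretriangulated categories}, Int. Math. Res. Not. 2004, no.~29.

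\bibitem[C]{C} A.~C\u{a}ld\u{a}raru, {\em Nonfine moduli spaces of sheaves on K3 surfaces}, Int. Math. Res. Not. 2002, no.~20.

\bibitem[E]{E} A.~Efimov, {\em Some remarks on L-equivalence of algebraic varieties}, arXiv:1707.08997.

\bibitem[Ek]{Ek} T.~Ekedahl, {\em The Grothendieck group of algebraic stacks}, arXiv:0903.3143.

\bibitem[GP]{GP} M.~Gross and S.~Pavanelli, {\em A Calabi--Yau threefold with Brauer group $(\zz/8\zz)^2$}, Proc. Amer. Math. Soc. 136 (2008).

\bibitem[IMOU]{IMOU} A.~Ito, M.~Miura, S.~Okawa and K.~Ueda, {\em Derived equivalence and Grothendieck ring of varieties: the case of K3 surfaces of degree 12 and abelian varieties}, Selecta Math. 26 (2020).

\bibitem[KS]{KS} A.~Kuznetsov and E.~Shinder, {\em Grothendieck ring of varieties, D- and L-equivalence, and families of quadrics}, arXiv:1612.07193.

\bibitem[LL]{LL} M.~Larsen and V.~Lunts, {\em Motivic measures and stable birational geometry}, Mosc. Math. J. 3 (2003).

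\bibitem[Me]{Me} R.~Meinsma, {\em Counterexamples to the Kuznetsov--Shinder L-equivalence conjecture}, arXiv:2503.21511.

\bibitem[Mu1]{Mu1} S.~Mukai, {\em Symplectic structure of the moduli space of sheaves on an abelian or K3 surface}, Invent. Math. 77 (1984).

\bibitem[Mu2]{Mu2} S.~Mukai, {\em Fourier functor and its application to the moduli of bundles on an abelian variety}, in: Algebraic geometry, Sendai 1985, Adv. Stud. Pure Math. 10, 1987.

\bibitem[O]{O} D.~Orlov, {\em Projective bundles, monoidal transformations, and derived categories of coherent sheaves}, Izv. Ross. Akad. Nauk Ser. Mat. 56 (1992).

\bibitem[Q]{Q} D.~Quillen, {\em The spectrum of an equivariant cohomology ring, I}, Ann. of Math. 94 (1971).

\bibitem[Sch]{Sch} C.~Schnell, {\em The fundamental group is not a derived invariant}, in: Derived categories in algebraic geometry, EMS Ser. Congr. Rep., 2012.

\bibitem[Se]{Se} J.-P.~Serre, {\em Sur la topologie des vari\'et\'es alg\'ebriques en caract\'eristique $p$}, in: Symposium internacional de topolog\'{\i}a algebraica, Mexico City, 1958.

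\end{thebibliography}

\end{document}
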